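\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Si}{\Sigma^{-}}
\newcommand{\hH}{\widehat H}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\title[Optimal H\"older continuity of the intersection spectrum]{Optimal H\"older continuity of the intersection spectrum of the Almost Mathieu operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

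\begin{document}

\begin{abstract}
Gorodetski and Kleptsyn proved that the Lebesgue measure restricted to the intersection spectrum of the Almost Mathieu operator is weak-* continuous in the frequency and the coupling. We find the optimal modulus of continuity. For non-critical couplings this measure is $\frac12$-H\"older in the total variation norm, uniformly over all real frequencies and with no logarithmic loss. The bound is attained in every interval of frequencies.

We also express the Stieltjes transform of this measure through an explicit continued fraction. This gives all the moments in the generalized Aubry--Andr\'e formula, and identifies the normalized measure at the critical coupling as the spectral measure of a Jacobi matrix.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{History and background}

The \emph{Almost Mathieu operator} with frequency $\alpha\in\R$, coupling $\lambda\ge0$ and phase $\theta$ acts on $\ell^2(\Z)$ by
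\[
(H_{\alpha,\lambda,\theta}\psi)_n=\psi_{n+1}+\psi_{n-1}+2\lambda\cos2\pi(\theta+n\alpha)\,\psi_n .
\]
For $\lambda\le1$, its \emph{intersection spectrum} $\Si_{\alpha,\lambda}$ is the intersection of the spectra over all phases. For $\lambda>1$ we follow \cite{GK} and put $\Si_{\alpha,\lambda}=\lambda\Si_{\alpha,1/\lambda}$. For irrational $\alpha$ this set is the usual spectrum. We write $|\cdot|$ for the Lebesgue measure and $\mu^-_{\alpha,\lambda}$ for its restriction to $\Si_{\alpha,\lambda}$. The following is known about the dependence on the parameters.

\begin{enumerate}
\item The \emph{union} of the spectra over all phases is $\frac12$-H\"older in $\alpha$ in the Hausdorff metric \cite{AvMS}. The intersection spectrum is discontinuous in that metric, see \cite{JLS}.
\item The Aubry--Andr\'e formula $|\Si_{\alpha,\lambda}|=4|1-\lambda|$ holds for all $\alpha$ \cite{AvMS,L,JK,AK}.
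\item At an irrational frequency, the intersection spectrum is an almost everywhere limit of the intersection spectra of suitable rational approximants \cite{JM}.
\item Gorodetski and Kleptsyn \cite{GK} showed that for $\lambda\le1$ the moments of $\mu^-_{\alpha,\lambda}$ are polynomials in $\lambda$ and $\cos2\pi\alpha$. They deduced that $\mu^-_{\alpha,\lambda}$ is weak-* continuous at every point, rational frequencies included.
\item Jitomirskaya, Li and Shao \cite{JLS} proved, for every analytic potential, that the intersection spectrum is continuous in $\alpha$ in the metric $|A\sd B|$. They also observed that for the Almost Mathieu operator this is equivalent to the weak-* continuity from \cite{GK}.
\end{enumerate}

The continuity statements in (3)--(5) are qualitative. Our aim is to find the exact rate.

\subsection{H\"older continuity of the intersection spectrum}

The quantity estimated below is the total variation distance between $\mu^-_{\alpha,\lambda}$ and $\mu^-_{\alpha',\lambda'}$.

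\begin{theorem}\label{t:holder}
For every compact $K\subset[0,\infty)\setminus\{1\}$ there is $C$ such that
\[
\bigl|\Si_{\alpha,\lambda}\sd\Si_{\alpha',\lambda'}\bigr|\le C\bigl(|\alpha-\alpha'|+|\lambda-\lambda'|\bigr)^{1/2}
\]
for all $\alpha,\alpha'\in\R$ and $\lambda,\lambda'\in K$.
\end{theorem}

If $\lambda=1$, the left hand side equals $4|1-\lambda'|$, and if $\lambda=\lambda'=0$, it vanishes. For every other coupling the dependence on the frequency cannot be improved, even locally.

\begin{theorem}\label{t:sharp}
Let $\lambda>0$, $\lambda\ne1$. Let $p,p_0$ and $q,q_0\ge1$ be integers with $p_0q-pq_0=1$, and put $\alpha_j=\frac{p_0+jp}{q_0+jq}$, so that $\alpha_j\to\frac pq$. Then
\[
\liminf_{j\to\infty}\frac{|\Si_{\alpha_j,\lambda}\sd\Si_{\alpha_{j+1},\lambda}|}{|\alpha_j-\alpha_{j+1}|^{1/2}}>0 .
\]
\end{theorem}

\begin{coro}\label{c:generic}
Let $\lambda>0$, $\lambda\neq1$. There is no interval on which $\alpha\mapsto\Si_{\alpha,\lambda}$ has modulus of continuity $o(\sqrt\delta)$. For a dense $G_\delta$ set of frequencies,
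\[
\liminf_{\alpha'\to\alpha}\frac{\log|\Si_{\alpha,\lambda}\sd\Si_{\alpha',\lambda}|}{\log|\alpha-\alpha'|}=\frac12 .
\]
\end{coro}

At rational frequencies, and at Lebesgue typical ones, the pointwise rate is better.

\begin{theorem}\label{t:lip}
Let $\lambda>0$, $\lambda\ne1$. There is $C=C(\lambda)$ such that for every reduced fraction $p/q$ the following holds.
\begin{enumerate}
\item[(a)] $|\Si_{\alpha,\lambda}\sd\Si_{p/q,\lambda}|\le Cq^2|\alpha-p/q|$ for all $\alpha\in\R$.
\item[(b)] If $|\alpha-p/q|\le q^{-2}$, $0<\delta=|\alpha-\alpha'|\le\frac12$ and $q\ge C\log\frac1\delta$, then $|\Si_{\alpha,\lambda}\sd\Si_{\alpha',\lambda}|\le Cq^2\delta$.
\end{enumerate}
\end{theorem}

Applying (b) to the convergents of $\alpha$ gives the rate $O(\delta\log^2\frac1\delta)$ at frequencies of bounded type, and $O(\delta\log^{2+\eps}\frac1\delta)$ at almost every frequency.

\subsection{Moments of the Lebesgue measure on the spectrum}

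Our last result puts the generalized Aubry--Andr\'e formula of \cite{GK} in closed form. Let
\[
a_n=|1-\lambda e^{2\pi in\alpha}|,\qquad n\in\Z .
\]

\begin{theorem}\label{t:cf}
For all $\alpha\in\R$, $\lambda\ge0$ and $z\in\C\setminus\R$,
\begin{equation}\label{e:cf}
\tanh\left(\frac14\int_{\Si_{\alpha,\lambda}}\frac{dE}{z-E}\right)
=\cfrac{a_0}{z-\cfrac{a_1^2}{z-\cfrac{a_2^2}{z-\dotsb}}}\;.
\end{equation}
\end{theorem}

Thus the moments $c_{2k}$ of $\mu^-_{\alpha,\lambda}$ are given by
\[
\sum_{k\ge0}c_{2k}z^{-2k-1}=4\artanh\Bigl(|1-\lambda|\sum_{k\ge0}b_kz^{-2k-1}\Bigr),
\]
where $b_k$ is the sum over Dyck paths of length $2k$ in which a step up to height $n$ has weight $a_n^2$. For example, $c_2=4a_0a_1^2+\frac43a_0^3$. A formula of this kind was asked for in \cite[Section 6.2]{GK}. In \cite[Section 1.5]{GK} the authors also ask about the spectral meaning of the normalized measures. Dividing \eqref{e:cf} by $a_0$ and letting $\lambda\to1$ gives the answer at the critical coupling.

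\begin{coro}
As $\lambda\to1$, the measures $\mu^-_{\alpha,\lambda}/|4-4\lambda|$ converge weakly to the spectral measure, for the first basis vector, of the half-line Jacobi matrix with zero diagonal and off-diagonal entries $2|\sin\pi n\alpha|$, $n\ge1$.
\end{coro}

This matrix is a half-line restriction of the critical operator in the chiral gauge \cite{WZ,BJK}. Its analogue for $\lambda\ne1$ is also known, see for instance \cite{OWW}. The comparison of even and odd eigenvalues, on which the proof rests, goes back to \cite{T1,AvMS}.

\subsection{Main ideas and scheme of the proof}

We start from the four traces formula of \cite{GK}, written for the dual operator. In Section~\ref{s:finite} we turn it into a pointwise identity: the indicator of $\Si_{\alpha,\lambda}$ is a signed sum of four spectral shift functions. The dual Green's functions decay, so these four functions can be computed from finite matrices. As in \cite{J}, the decay comes from the fact that determinants are trigonometric polynomials in the phase.

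This is enough unless $t=|q\alpha-p|$ is very small for some $q\lesssim\log\frac1\delta$, where $\delta=|\alpha-\alpha'|$. That case is the subject of Section~\ref{s:rational}, where we prove two estimates. Up to factors depending on $q$, they say the following.
\begin{itemize}
\item Outside the $d$-neighbourhood of the edges of $\Si_{p/q,\lambda}$, the spectrum changes by $O(t^2/d)$. The reason is that a non-negative function of $\alpha$ vanishing at $p/q$ has no linear term.
\item Inside this neighbourhood, the spectrum changes by $O(\delta d/t^2)$. This is a commutator estimate, in the spirit of the Deift--Simon bound \cite{DS}.
\end{itemize}
The choice $d\approx t^2/\sqrt\delta$ balances the two. The proofs are completed in Section~\ref{s:proofs}, and Section~\ref{s:sharp} establishes optimality.

\section{Finite dimensional approximations}\label{s:finite}

In this section and the next we fix $\lambda_0\in[\frac12,1)$ and assume $0<\lambda\le\lambda_0$. Positive constants $C,c,C_1,\dots$ depend only on $\lambda_0$. We abbreviate $\Sigma_\alpha=\Si_{\alpha,\lambda}\subset[-4,4]$. Fractions $p/q$ are reduced. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_1$ is the trace norm.

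\subsection{Chambers' formula}

We use Chambers' formula \cite{Ch,AvMS} in the following form. There is a monic real polynomial $Q$ of degree $q$, depending on $p/q$ and $\lambda$, such that
\begin{equation}\label{e:chambers}
\det(E-U-U^*-\lambda V-\lambda V^*)=Q(E)-2\re u-2\lambda^q\re v
\end{equation}
for all unitary $q\times q$ matrices with $UV=e^{\pm2\pi ip/q}VU$, $U^q=uI$ and $V^q=vI$. Indeed, up to unitary equivalence these are the Floquet matrices of $H_{p/q,\lambda,\theta}$.

In particular, the discriminant of $H_{p/q,\lambda,\theta}$ is $Q-2\lambda^q\cos2\pi q\theta$. Hence $Q\ge2+2\lambda^q$ at its local maxima, $Q\le-2-2\lambda^q$ at its local minima, and
\begin{equation}\label{e:S}
\Sigma_{p/q}=\{E:|Q(E)|\le2-2\lambda^q\}.
\end{equation}
This set consists of $q$ disjoint intervals, and $Q$ is monotone on each of them. Their endpoints, called the \emph{edges}, are the eigenvalues of the matrices in \eqref{e:chambers} with $(u,v)=\pm(1,-1)$.

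\subsection{The four traces formula and spectral shift functions}

For $s=\pm1$ and $\nu\in\{0,\frac12\}$, let $\hH=\hH_{s,\nu}$ act on $\ell^2(\Z+\nu)$ by
\[
(\hH\psi)(x)=\lambda\psi(x+1)+\lambda\psi(x-1)+2s\cos(2\pi\alpha x)\,\psi(x).
\]
These are the operators $\lambda H_{\alpha,1/\lambda,\theta}$ for $\theta\in\{0,\frac12,\frac\alpha2,\frac{1+\alpha}2\}$. They commute with the reflection $x\mapsto-x$. Put $\epsilon_{s,\nu}=1$ if $(s,\nu)=(1,0)$, and $\epsilon_{s,\nu}=-1$ otherwise. The four traces formula \cite[Section 3.3]{GK}, applied at the coupling $1/\lambda$ and rescaled, states that for every $\alpha\in\R$ and every polynomial $\Phi$,
\begin{equation}\label{e:four}
\int_{\Sigma_\alpha}\Phi'(E)\,dE=\sum_{s,\nu}\epsilon_{s,\nu}\sum_{x\in\Z+\nu}\Phi(\hH_{s,\nu})(x,-x).
\end{equation}

Fix $(s,\nu)$. Let $h$ be the restriction of $\hH$ to the sites $x>0$, let $x_1$ be the first of these sites, and let $m(z)=(h-z)^{-1}(x_1,x_1)$. Define
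\[
M=z-2s+2\lambda^2m\quad(\nu=0),\qquad M=\frac{1+\lambda m}{1-\lambda m}\quad(\nu=\tfrac12).
\]
The function $M$ maps the upper half-plane $\C_+$ to itself. So $\frac1\pi\arg M$ is the Poisson integral of a function $\xi_{s,\nu}:\R\to[0,1]$.

For fixed $z\in\C_+$, regard $\frac1\pi\arg M$ as a function $F(m)$ of $m\in\C_+$. It is harmonic with values in $[0,1]$. Therefore, for all $w,w'\in\C_+$,
\begin{equation}\label{e:harm}
\begin{gathered}
|dF(w)|\le\frac C{\im w},\qquad |F(w')-F(w)|\le C\frac{|w'-w|}{\im w},\\
|F(w')-F(w)-dF(w)(w'-w)|\le C\frac{|w'-w|^2}{(\im w)^2}.
\end{gathered}
\end{equation}
These are interior estimates if $|w'-w|\le\frac12\im w$, and follow from boundedness otherwise.

For an integer $N\ge1$, let $\hH^N$ be the restriction of $\hH$ to $|x|\le N$, and define $m^N$, $M^N$, $\xi^N_{s,\nu}$ from it in the same way. Then $M^N$ is the ratio of the characteristic polynomials of $\hH^N$ on even and on odd functions. Hence
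\begin{equation}\label{e:xiN}
\xi^N_{s,\nu}=\sum_j\pm\one_{(-\infty,E_j)},
\end{equation}
where $E_j\in[-4,4]$ are the eigenvalues of $\hH^N$ and the sign is the parity of the eigenfunction. The eigenvalues are simple. They are therefore analytic in $(\alpha,\lambda)$, and the signs are constant. Put $\Xi^N_\alpha=\sum_{s,\nu}\epsilon_{s,\nu}\xi^N_{s,\nu}$.

\begin{lemma}\label{l:xi}
Almost everywhere, $\one_{\Sigma_\alpha}=\sum_{s,\nu}\epsilon_{s,\nu}\xi_{s,\nu}$. Also, $\xi_{s,\nu}=\xi^N_{s,\nu}$ almost everywhere outside $[-4,4]$.
\end{lemma}

\begin{proof}
Since $m^N\to m$, we have $\xi^N_{s,\nu}\to\xi_{s,\nu}$ weak-* in $L^\infty$. By \eqref{e:xiN}, outside $[-4,4]$ the function $\xi^N_{s,\nu}$ does not depend on $N$ or $s$, and $\Xi^N_\alpha$ vanishes there. For large $N$, the right hand side of \eqref{e:four} does not change if $\hH$ is replaced by $\hH^N$. It then equals $\int\Phi'\,\Xi^N_\alpha$ by \eqref{e:xiN}. Let $N\to\infty$ and use the density of polynomials.
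\end{proof}

For a Borel set $W$, let $\mathcal V^N_\alpha(W)$ be the sum of $|\partial_\alpha E_j|$ over all eigenvalues $E_j\in W$ of the four matrices $\hH^N$. By \eqref{e:xiN} and a change of variables,
\begin{equation}\label{e:flow}
\int_W|\Xi^N_\alpha-\Xi^N_{\alpha'}|\le|\alpha-\alpha'|\sup_{\beta\in[\alpha,\alpha']}\mathcal V^N_\beta(W).
\end{equation}
Here $\partial_\alpha\hH^N=XV'$, where $X$ and $V'$ are the multiplications by $x$ and by $-4\pi s\sin2\pi\alpha x$. The derivatives $\partial_\alpha E_j$ are the diagonal entries of $XV'$ in the eigenbasis. So
\begin{equation}\label{e:trace}
\mathcal V^N_\alpha(W)\le\sum_{s,\nu}\|\one_W(\hH^N)XV'\one_W(\hH^N)\|_1\le CN^2 .
\end{equation}

\subsection{Decay estimates}

Fix $z\in\C$ and $n\ge1$. A block $I$ of $n$ consecutive sites is called \emph{good} if $|\det(z-\hH_I)|\ge\lambda_0^{n/2}$, where $\hH_I$ is the restriction of $\hH$ to $I$.

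\begin{lemma}\label{l:good}
Let $t=|q\alpha-p|$. For every $z$ the following holds.
\begin{enumerate}
\item[(i)] If $t\le2/q$ and $q\ge C_1n$, then any $2q$ consecutive sites contain a good block.
\item[(ii)] If $0<t\le c_1q^{-7}(n+q)^{-1}$, then any $\lceil C_2q^{-6}t^{-1}\rceil$ consecutive sites contain a good block.
\end{enumerate}
\end{lemma}

\begin{proof}
The determinants of successive blocks are the values $P(\theta_0+k\alpha)$, $k\in\Z$, of a trigonometric polynomial $P$ of degree $n$ whose two extreme coefficients have modulus one. The set $\mathcal G=\{\theta\in\R/\Z:|P(\theta)|\ge\lambda_0^{n/2}\}$ has at most $4n$ components. We claim that for every $r\ge1$,
\begin{equation}\label{e:cap}
\bigl|\{\theta:\ \theta+j/r\notin\mathcal G\text{ for all }j\}\bigr|\le\lambda_0^{r/4}.
\end{equation}
Indeed, $\prod_{j=0}^{r-1}P(\theta+j/r)$ equals $w^{-n}$ times a polynomial of degree $2n$ in $w=e^{2\pi ir\theta}$ with unimodular leading coefficient. The set where this polynomial has modulus at most $\lambda_0^{nr/2}$ has logarithmic capacity $\lambda_0^{r/4}$. A compact subset of the unit circle of normalized measure $\sigma$ has capacity at least $\sin\frac{\pi\sigma}2\ge\sigma$. These two facts \cite[Theorems 5.2.5 and 5.3.2]{R} give \eqref{e:cap}.

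(i) By \eqref{e:cap} with $r=1$, the set $\mathcal G$ contains an arc of length $(1-\lambda_0^{1/4})/4n$. This is at least $5/q$ if $C_1$ is large. Any $q$ consecutive points of the orbit meet every arc of length $5/q$.

(ii) Assume $\alpha>p/q$; the other case is symmetric. Put $\sigma=\max(\lambda_0^{q/8},q^{-6})$, so that $\sigma\le Cq^{-6}$. Given a phase $\theta$, let $\Theta$ be the union of the $q$ arcs $\theta+j/q+[0,\sigma/q]$. By \eqref{e:cap} with $r=q$,
\[
|\mathcal G\cap\Theta|\ge(\sigma-\lambda_0^{q/4})/q\ge cq^{-7}.
\]
The set $\mathcal G\cap\Theta$ consists of at most $4n+q$ intervals, so one of them has length at least $t$ if $c_1$ is small. Since $k\alpha=kp/q+kt/q$, the points $\theta+k\alpha$ with $0\le k\le\sigma/t$ run through each arc of $\Theta$ with step $t$. So one of them lies in $\mathcal G$. Finally, $\sigma/t+n+1\le C_2q^{-6}t^{-1}$.
\end{proof}

\begin{lemma}\label{l:green}
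Let $y=\im z\ge\lambda_0^{n/2}$, and suppose that any $D$ consecutive sites contain a good block. Then the resolvent $G$ at $z$ of the restriction of $\hH$ to any interval satisfies
\[
|G(x,x')|\le y^{-1}\bigl(\lambda_0^{n/2}/y\bigr)^{\lfloor|x-x'|/(D+1)\rfloor}.
\]
\end{lemma}

\begin{proof}
The bound $|G(x,x')|\le y^{-1}$ always holds. Let $x'\ge x+D+1$, and take a good block $I=[a,b]\subset[x+1,x+D]$. Let $G_I$ be the resolvent of $\hH_I$, and let $G_+$ be that of the part of the interval formed by the sites $\ge a$. Two applications of the resolvent identity give
\[
G(x,x')=\lambda^2G(x,a-1)\,G_I(a,b)\,G_+(b+1,x').
\]
Since $|G_I(a,b)|=\lambda^{n-1}/|\det(z-\hH_I)|$, we obtain $|G(x,x')|\le y^{-1}\lambda_0^{n/2}|G_+(b+1,x')|$. The lemma follows by induction.
\end{proof}

\subsection{Truncation}

For $0<\delta\le\frac12$, let $n(\delta)$ be the least integer $n$ with $\lambda_0^{n/2}\le\delta^{13}$. Thus $n(\delta)\le C\log\frac1\delta$.

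\begin{prop}\label{p:trunc}
Suppose that for all $z,s,\nu$, any $D$ consecutive sites contain a good block of length $n(\delta)$. If $D+2\le N\le1/\delta$, then $\|\one_{\Sigma_\alpha}-\Xi^N_\alpha\|_{L^1}\le C\delta$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:xi}, it suffices to estimate $f=\xi_{s,\nu}-\xi^N_{s,\nu}$, which is supported in $[-4,4]$. Let $y=\delta^3$ and $z=E+iy$ with $|E|\le4$. Denote by $x_N$ the last site with $x\le N$, and by $h^N$ the corresponding restriction of $h$. By the resolvent identity and Lemma~\ref{l:green},
\[
|m-m^N|=\lambda\,|(h^N-z)^{-1}(x_1,x_N)|\,|(h-z)^{-1}(x_N+1,x_1)|\le\delta^{13}y^{-3}=\delta^4 .
\]
As $\im m\ge cy$, the estimate \eqref{e:harm} gives $|P_y*f|\le C\delta$ on $[-4,4]$, where $P_y$ is the Poisson kernel.

The function $\xi^N_{s,\nu}$ takes only the values $0$ and $1$, while $0\le\xi_{s,\nu}\le1$. Hence $|f|=fg$ with $g=(1-2\xi^N_{s,\nu})\one_{[-4,4]}$. The function $g$ has $O(N)$ jumps, so
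\[
\|f\|_{L^1}=\int g\,(P_y*f)+\int f\,(g-P_y*g)\le C\delta+CNy\log\tfrac1y\le C\delta .\qedhere
\]
\end{proof}

\section{Near a rational frequency}\label{s:rational}

Throughout this section $S=\Sigma_{p/q}$ and $t=|q\alpha-p|$. We denote by $W_d$ the closed $d$-neighbourhood of the $2q$ edges of $S$. A \emph{cell} is a bounded component of $\R\setminus\partial S$, that is, a band or a bounded gap.

\subsection{Away from the edges}

\begin{prop}\label{p:tail}
For all $\alpha\in\R$ and $d>0$,
\[
|(\Sigma_\alpha\sd S)\setminus W_d|\le Cq\,t^2/d .
\]
\end{prop}

We first study the dual operators at the frequency $p/q$. Fix $(s,\nu)$ and let $\psi=(h-z)^{-1}\mathbf e_{x_1}$, where $\mathbf e_{x_1}$ is the first basis vector and $z\in\C_+$. By Floquet theory, $|\psi(x+q)|=e^{-\gamma(z)}|\psi(x)|$ for some $\gamma(z)>0$.

\begin{lemma}\label{l:gamma}
Suppose that $[E_0-10\rho,E_0+10\rho]$ contains a cell. Then $\gamma(E+iy)\ge cy/\rho$ for $|E-E_0|\le\rho$ and $0<y\le\rho$.
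\end{lemma}

\begin{proof}
By \eqref{e:chambers} with the roles of $U$ and $V$ exchanged, the discriminant of $\hH$ is $\lambda^{-q}(Q-2\epsilon)$, where $\epsilon=\cos2\pi q\theta=\pm1$. The Thouless formula gives
\[
\gamma(z)=\int\log|z-E|\,d\mathcal N(E)-q\log\lambda ,
\]
where $\mathcal N$ gives mass one to each of the $q$ bands of $\{|Q-2\epsilon|\le2\lambda^q\}$. So $\gamma$ is harmonic in $\C_+$, non-negative on $\R$, and increasing in $\im z$.

Let $I$ be the cell. We claim that $\gamma(e+i|I|)\ge c$ for an endpoint $e$ of $I$. If $\epsilon Q(e)=-2+2\lambda^q$ at an endpoint, then the discriminant at $e$ has modulus at least $(4-2\lambda_0)/\lambda_0>2$, and $\gamma(e)\ge c$. Otherwise $\epsilon Q=2-2\lambda^q$ at both endpoints. Then $I$ contains a critical point with $\epsilon Q\ge2+2\lambda^q$. So $\bar I$ contains a whole band of $\hH$, and $\gamma(e+i|I|)\ge\gamma(e)+\frac12\log2$. This proves the claim.

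By monotonicity, $\gamma(e+20i\rho)\ge c$. Harnack's inequality in $\C_+$ finishes the proof.
\end{proof}

\begin{lemma}\label{l:test}
Let $E_0$ and $\rho\le8$ be as in Lemma~\ref{l:gamma}. Let $\varphi$ be smooth and supported in $[E_0-\rho,E_0+\rho]$, with $|\varphi^{(k)}|\le A\rho^{-k}$ for $k\le6$. Assume that $\varphi\le0$ on $S$ and $\varphi\ge0$ outside $S$. Then
\[
\int_{\Sigma_\alpha\sd S}|\varphi|\le CAt^2/\rho\qquad\text{for all }\alpha\in\R .
\]
\end{lemma}

\begin{proof}
Write $\alpha=p/q+\beta$, so that $t=q|\beta|$. Let $z=E+iy$ with $|E-E_0|\le\rho$ and $0<y\le\rho$. We mark the objects at the frequency $\alpha$ by the subscript $\alpha$; unmarked ones refer to $p/q$. By Lemma~\ref{l:gamma},
\[
\ell:=\|X\psi\|/\|\psi\|\le Cq(1+1/\gamma(z))\le Cq\rho/y .
\]
The potential $B=h_\alpha-h$ satisfies $|B(x)|\le C|\beta|x$ and $|B(x)-\beta xV'(x)|\le C\beta^2x^2$. The resolvent identity gives
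\[
m_\alpha-m=-\psi^TB\psi+\psi^TB(h_\alpha-z)^{-1}B\psi .
\]
Put $\dot m=-\psi^TXV'\psi$ and $\eps=|\beta|\ell/y$. Since $\im m=y\|\psi\|^2$ and $y\le8$, we get
\[
|\beta\dot m|\le C\eps\im m,\qquad|m_\alpha-m-\beta\dot m|\le C\eps^2\im m .
\]
It follows that
\[
|F(m_\alpha)-F(m)-\beta\,dF(m)\dot m|\le C\eps^2 .
\]
For $\eps\le1$ this is a consequence of \eqref{e:harm}. For $\eps\ge1$, the left hand side is at most $1+C\eps$.

Let $u_\alpha$ and $u$ be the Poisson integrals of $\one_{\Sigma_\alpha}$ and $\one_S$. Summing over $(s,\nu)$ and using Lemma~\ref{l:xi}, we obtain
\begin{equation}\label{e:taylor}
|u_\alpha(z)-u(z)-\beta\dot u(z)|\le Ct^2\rho^2y^{-4},
\end{equation}
where $\dot u$ does not depend on $\alpha$ and $|\dot u(z)|\le Cq\rho y^{-2}$.

Fix $\omega\in C_c^\infty(-1,1)$ with $0\le\omega\le1$ and $\omega=1$ on $[-\frac12,\frac12]$. Set
\[
\widetilde\varphi(E,y)=-\Bigl(y\varphi(E)-\frac{y^3}{6}\varphi''(E)+\frac{y^5}{120}\varphi^{(4)}(E)\Bigr)\omega(y/\rho).
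\]
Then $\widetilde\varphi=0$ and $\partial_y\widetilde\varphi=-\varphi$ at $y=0$, and $|\Delta\widetilde\varphi|\le CAy^5\rho^{-6}$. By Green's formula and \eqref{e:taylor},
\[
\int\varphi\,(\one_{\Sigma_\alpha}-\one_S)=\iint_{y>0}(u_\alpha-u)\,\Delta\widetilde\varphi=b\beta+O(Aq^2\beta^2/\rho),
\]
with $b$ independent of $\beta$. By the sign condition, the left hand side equals $\int_{\Sigma_\alpha\sd S}|\varphi|$. It is thus non-negative for all real $\beta$, which forces $b=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:tail}]
Fix an edge $e$, and let $l$ be the length of the shortest cell adjacent to $e$. Consider the points $E\in\Sigma_\alpha\sd S$ for which $e$ is a nearest edge and $|E-e|\ge d$. It suffices to show that they have measure at most $Ct^2/d$.

For the points with $|E-e|\le l/2$, apply Lemma~\ref{l:test} with $E_0=e$, $\rho=l$ and $\varphi(E)=\pm\frac{E-e}l\,\omega(\frac{E-e}l)$. At these points $|\varphi|\ge d/l$, so their measure is at most $Ct^2/d$.

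Split the remaining points according to the side of $e$ on which they lie and the dyadic range $\rho\le|E-e|\le2\rho$, where $\rho=2^kd$ and $k\ge0$. For a non-empty group we have $l<4\rho$. The group lies in an interval of length at most $\rho$, whose centre $E_0$ satisfies $|E_0-e|\le2\rho$ and is at distance at least $\rho$ from all edges. Lemma~\ref{l:test} with $\varphi(E)=\pm\omega(\frac{E-E_0}\rho)$ bounds its measure by $Ct^2/\rho$. Summation over $k$ completes the proof.
\end{proof}

\subsection{The speed of eigenvalues in a window}

\begin{prop}\label{p:flux}
Let $0<t\le\frac1{3q}$, $N\le C_0/t$ and $t\le d\le q^{-4}$. Then for every $E_0\in\R$,
\[
\mathcal V^N_\alpha([E_0-d,E_0+d])\le C\Bigl(\frac{dN}t+\frac1{q^2t}+q^4N\Bigr).
\]
\end{prop}

In this subsection $C$ may also depend on $C_0$. Fix $(s,\nu)$, and write $H=\hH^N$, $z=E_0+id$ and $G=(H-z)^{-1}$. The key step is the following bound, which improves the trivial one, $CN/d^2$.

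\begin{lemma}\label{l:current}
Under the assumptions of Proposition~\ref{p:flux}, $\|GV'G^*\|_1\le C/(td)$.
\end{lemma}

\begin{proof}
Choose $p'/q'$ such that $p'q-pq'=\pm1$ has the sign of $q\alpha-p$, and $1/t\le q'\le1/t+q$. Then $|\alpha-p'/q'|\le t^2$ and $q'\le2/t$. Let $Kq'$ be the least multiple of $q'$ exceeding $2N+2$, so that $K\le C$. On the cycle $(\Z+\nu)/Kq'\Z$ consider
\[
\widetilde H=\lambda(T+T^*)+Y+Y^*,
\]
where $T$ is the shift and $Y$ is the multiplication by $se^{2\pi ixp'/q'}$. The counterpart of $V'$ is $2\pi i(Y-Y^*)$. Let $\widetilde G=(\widetilde H-z)^{-1}$.

Up to unimodular factors, $Y$ permutes the eigenvectors of $T$ in $K$ cycles of length $q'$. Restrict everything to the span of one cycle $(f_k)_{k\in\Z/q'\Z}$. Then $Y=\sum_kY_k$, where the rank one operator $Y_k$ sends $f_k$ to a multiple of $f_{k+1}$. Put $j_k=Y_k-Y_k^*$, and let $\Pi_k$ be the orthogonal projection onto the span of $f_1,\dots,f_k$. For $1\le k<q'$ we have $[\widetilde H,\Pi_k]=j_k-j_0$. Therefore
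\[
\widetilde G(j_k-j_0)\widetilde G^*=\Pi_k\widetilde G^*-\widetilde G\Pi_k+2id\,\widetilde G\Pi_k\widetilde G^* .
\]
This operator has norm at most $4/d$ and rank at most $4$. Next,
\[
Y-Y^*=q'j_0+\sum_k(j_k-j_0),
\]
so the operator $q'\widetilde Gj_0\widetilde G^*$ has norm at most $2/d^2+4q'/d$. Its rank is at most $2$. Consequently,
\[
\|\widetilde G(Y-Y^*)\widetilde G^*\|_1\le4/d^2+24q'/d\le C/(td).
\]
Summing over the $K$ cycles gives the required bound for $\widetilde H$.

Now remove the two bonds joining $\{|x|\le N\}$ to the other sites. This changes $\widetilde G$ by an operator of rank at most $4$, and hence changes the trace norm above by at most $C/d^2\le C/(td)$. The matrix $\hH^N$ at the frequency $p'/q'$ becomes a direct summand, so the bound holds for it.

Finally, passing from $p'/q'$ to $\alpha$ changes $\hH^N$ and $V'$ by at most $CNt^2\le Ct\le Cd$ in norm. The first change multiplies the resolvent on the left by an operator of norm at most $C$. The second adds at most $CNt/d^2\le C/(td)$ to the trace norm.
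\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:flux}]
Put $\rho=q^{-4}$. Let $\chi$ and $\chi_\rho$ be the spectral projections of $H$ for $[E_0-d,E_0+d]$ and $[E_0-\rho,E_0+\rho]$. We first show that
\begin{equation}\label{e:slow}
\|\chi_\rho[X,H]\chi_\rho\|\le Cq^{-2}.
\end{equation}
Since $\|[X,H]\|\le2$, we may assume that $q$ is large. Let $z_1=E_0+i\rho$ and $G_1=(H-z_1)^{-1}$. Apply Lemmas~\ref{l:good}(i) and~\ref{l:green} with $n=\lfloor q/C_1\rfloor$, for which $\lambda_0^{n/2}\le\rho/2$. They give
\[
|G_1(x,x')|\le\rho^{-1}2^{-\lfloor|x-x'|/(2q+1)\rfloor}.
\]
By Schur's test, $\|[X,G_1]\|\le Cq^2/\rho$. As $[X,H]=-(H-z_1)[X,G_1](H-z_1)$, the left hand side of \eqref{e:slow} is at most $Cq^2\rho$, as claimed.

Now write
\[
\chi XV'\chi=\chi(H-z)X\cdot GV'\chi+\chi[X,H]\chi_\rho\cdot GV'\chi+\chi[X,H](1-\chi_\rho)G\cdot V'\chi .
\]
By Lemma~\ref{l:current}, $\|GV'\chi\|_1=\|GV'G^*(H-\bar z)\chi\|_1\le C/t$. So the first term has trace norm at most $CdN/t$. By \eqref{e:slow} and $\chi=\chi\chi_\rho$, the second has trace norm at most $Cq^{-2}/t$. The third has norm at most $C/\rho$ and rank at most $2N+1$. It remains to use \eqref{e:trace}.
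\end{proof}

\section{Proofs of main results}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t:lip}]
By scaling we may assume $\lambda<1$. For (a), take $d=t$ in Proposition~\ref{p:tail} and note that $|W_t|\le4qt$.

For (b), we may assume that $\delta$ is small and $q^2\delta\le1$, since otherwise there is nothing to prove. Then $|q\alpha'-p|\le2/q$. If $q\ge C_1n(\delta)$, Lemma~\ref{l:good}(i) shows that Proposition~\ref{p:trunc} applies to both $\alpha$ and $\alpha'$ with $N=2q+2$. By \eqref{e:flow} and \eqref{e:trace}, $|\Sigma_\alpha\sd\Sigma_{\alpha'}|\le C\delta+CN^2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:holder}]
We first fix $\lambda\in(0,\lambda_0]$ and vary the frequency. Let $|\alpha-\alpha'|\le\delta$; we may assume that $\delta$ is small in terms of $\lambda_0$. Put $n=n(\delta)$. By Dirichlet's theorem there is $p/q$ with
\[
q\le\delta^{-1/8},\qquad t=|q\alpha-p|\le\delta^{1/8}.
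\]

\emph{Case 1: $q\ge C_1n$.} The argument for Theorem~\ref{t:lip}(b), with $N=2q+2$, gives the bound $Cq^2\delta\le C\delta^{3/4}$.

\emph{Case 2: $q<C_1n$ and $qt\le\sqrt\delta$.} Compare both sets with $\Sigma_{p/q}$. Theorem~\ref{t:lip}(a) gives the bound $Cq(2t+q\delta)\le C\sqrt\delta$, because $q\le C\log\frac1\delta$.

\emph{Case 3: $q<C_1n$ and $qt>\sqrt\delta$.} Here $q,n\le C\log\frac1\delta$. Hence every $\beta$ between $\alpha$ and $\alpha'$ satisfies $t/2\le|q\beta-p|\le2t$, and Lemma~\ref{l:good}(ii) applies to it. So Proposition~\ref{p:trunc} holds for $\alpha$ and $\alpha'$ with a common
\[
N\le Cq^{-6}t^{-1}\le C\delta^{-1/2}.
\]
Put $d=2qt^2/\sqrt\delta$, and note that $d\ge2t$. If $d>q^{-4}$, then $N^2\delta\le Cq^{-7}\sqrt\delta$, and we conclude by \eqref{e:flow} and \eqref{e:trace}.

Assume $d\le q^{-4}$. Proposition~\ref{p:tail}, applied to $\alpha$ and to $\alpha'$, gives
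\[
|(\Sigma_\alpha\sd\Sigma_{\alpha'})\setminus W_d|\le Cqt^2/d\le C\sqrt\delta .
\]
The set $W_d$ is a union of $2q$ intervals of length $2d$. By Propositions~\ref{p:trunc} and~\ref{p:flux} and by \eqref{e:flow},
\[
|(\Sigma_\alpha\sd\Sigma_{\alpha'})\cap W_d|\le C\delta+Cq\delta\Bigl(\frac d{q^6t^2}+\frac1{q^2t}\Bigr)\le C\sqrt\delta ,
\]
where we used $1/t<q/\sqrt\delta$. This proves the estimate in the frequency.

We now fix $\alpha$ and vary the coupling. The three cases, and the choice of $N$, do not depend on $\lambda\in(0,\lambda_0]$. In each case $\one_{\Sigma_\alpha}$ is within $C\sqrt\delta$ in $L^1$ of a step function, namely $\Xi^N_\alpha$ or $\one_{\Sigma_{p/q}}$. This function has at most $C\delta^{-1/2}$ unit jumps, counted with multiplicity, whose signs do not depend on $\lambda$. The jumps lie in $[-4,4]$ and are ordered eigenvalues of Hermitian matrices that are $2$-Lipschitz in $\lambda$. A change of $\lambda$ by $O(\delta)$, or a dilation by a factor $1+O(\delta)$, moves each jump by $O(\delta)$. So it changes the set by $O(\sqrt\delta)$ in measure.

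This proves the theorem for couplings in $(0,\lambda_0]$. Since dilations are covered, it also proves it on compact subsets of $(1,\infty)$. For $\lambda=0$, note that $\Si_{\alpha,0}=[-2,2]$, while for $\lambda'<1$ the set $\Si_{\alpha',\lambda'}$ has measure $4-4\lambda'$ and lies in $[-2-2\lambda',2+2\lambda']$. Finally, couplings in $K$ on different sides of $1$ are a definite distance apart.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cf}]
For $\lambda=1$ both sides vanish. By scaling and continuity we may assume that $0<\lambda<1$ and $\alpha=p/q$. Put $S=\Si_{p/q,\lambda}$. Let $J$ be the Jacobi matrix on $\ell^2(\Z)$ with zero diagonal and entry $a_n$ between the sites $n$ and $n+1$.

In \eqref{e:chambers}, take for $U$ the cyclic shift with $u=e^{ik}$, and let $V=-UD$ with $D=\diag(e^{2\pi in\alpha})$. Then $v=(-1)^{q+p(q-1)}u=-u$, and $U+\lambda V=U(1-\lambda D)$. Up to a gauge transformation, we obtain the Floquet matrices of $J$, and their characteristic polynomials are $Q-2(1-\lambda^q)\cos k$. By \eqref{e:S}, the bands of $J$ are those of $S$.

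Let $m(z)$ be the $(1,1)$ entry of the resolvent of the restriction of $J$ to $n\ge1$. The right hand side of \eqref{e:cf} is $-a_0m(z)$. For $E$ in the interior of $S$ we have $\im m(E+i0)>0$ and $a_0m(E+i0)=-\psi_1/\psi_0$, where $\psi$ is a Floquet solution with a non-real unimodular multiplier. Since $a_{-n}=a_n$, the sequence $\psi_{1-n}$ is also a solution. It has the same multiplier as $\overline{\psi_n}$, so the two are proportional. Hence $|a_0m|=1$ on the interior of $S$.

The function $M=\frac{1+a_0m}{1-a_0m}$ maps $\C_+$ to itself, and
\[
\log M(z)=\int\frac{\xi(E)\,dE}{E-z},\qquad\xi=\tfrac1\pi\arg M(\cdot+i0)\ge0 .
\]
The expansion at infinity gives $\int\xi=2a_0$. We have just seen that $\xi=\frac12$ on the interior of $S$, and $|S|=4a_0$ by \cite{AvMS}. Therefore $\xi=\frac12\one_S$, which is \eqref{e:cf}.
\end{proof}

\section{Optimality of the exponent}\label{s:sharp}

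Near an edge of $\Si_{p/q,\lambda}$, the spectrum at the frequency $\alpha_j$ is governed by tunnelling through a parabolic barrier. This picture is classical, see \cite{T2,LW,HS,P}; slowly varying products of transfer matrices near a rational frequency are also used in \cite{JLS}. We derive the asymptotics that we need.

By scaling, assume $0<\lambda<1$. Constants may now depend on $\lambda,p,q,q_0$. Put $q_j=q_0+jq$, so that
\[
q\alpha_j-p=\frac1{q_j},\qquad\alpha_j-\alpha_{j+1}=\frac1{q_jq_{j+1}} .
\]
Let $T_n(\theta;E,\alpha)$ be the $n$-step transfer matrix of $H_{\alpha,\lambda,\theta}$, and let $\Delta_j(E)=\tr T_{q_j}(0;E,\alpha_j)$. Let $E_*$ be the top edge of $\Si_{p/q,\lambda}$. Then $Q(E_*)=2-2\lambda^q$ and $Q'(E_*)>0$.

\begin{prop}\label{p:wkb}
There are $a_*>1$ and $\bar\kappa\in(0,\pi)$ with the following property. For every $\eps>0$ there are $x_0>0$ and smooth real functions $\Phi_j$ on $[-x_0,x_0]$, with $|\Phi_j'|\asymp\log j$, such that for large $j$ and $E=E_*+x/q_j$, $|x|\le x_0$,
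\[
|\Delta_j(E)-2a_*\cos\Phi_j(x)|<\eps,\qquad|\Delta_{j+1}(E)-2a_*\cos(\Phi_j(x)+\bar\kappa)|<\eps .
\]
\end{prop}

\begin{proof}
\emph{Step 1: reduction to a scalar equation.} Put $t=1/q_j$ and $A(\theta)=T_q(\theta;E,\frac{p+t}q)$. The matrix $A$ is analytic in $(\theta,E,t)$, and
\[
T_{q_j}(0)=T_{q_0}(jt)\,A((j-1)t)\cdots A(t)A(0),\qquad jt=\frac{1-q_0t}q .
\]
At $(E,t)=(E_*,0)$, Chambers' formula gives
\[
\tr A(\theta)=\tau_0(\theta):=2-4\lambda^q\cos^2\pi q\theta .
\]
So on $[0,1/q]$ this matrix is elliptic, except at $\theta_*=1/2q$. Moreover $A(\theta_*)\ne I$, since otherwise $\partial_E\det A=0$ would give $Q'(E_*)=0$. Choose a real vector $v$ that is not an eigenvector of $A(\theta_*)$. Then $b(\theta)=|\det(A(\theta)v,v)|$ is positive for $(\theta,E,t)$ near $[0,1/q]\times\{(E_*,0)\}$.

Let $w(\theta)=b(\theta-t/2)^{-1/2}v$, and let $B(\theta)$ be the matrix with columns $A(\theta-t)w(\theta-t)$ and $-w(\theta)$. Then $\det B=\pm1+O(t^2)$, with a constant sign, and
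\begin{equation}\label{e:scalar}
B(\theta+t)^{-1}A(\theta)B(\theta)=\begin{pmatrix}\tau&-1\\1+O(t^2)&0\end{pmatrix}.
\end{equation}
The function $\tau(\theta;E,t)$ is analytic and equals $\tr A$ at $t=0$. For $E=E_*+xt$ with $|x|\le1$ we thus have
\[
\tau=\tau_0(\theta)+t\,g(\theta,x)+O(t^2),\qquad\partial_E\tau=Q'(E_*)+O(t),
\]
with $g$ analytic.

\emph{Step 2: the outer region.} Fix a large $L$, and let
\[
\mathcal O_t=\{\theta\in[0,1/q]:|\theta-\theta_*|\ge L\sqrt t\}.
\]
There we can write $\tau=2\cos\kappa$ with $\kappa\in(0,\pi)$. Uniformly in $L$,
\[
\kappa\asymp\sin\kappa\asymp|\theta-\theta_*|,\qquad\partial_\theta\kappa=O(1),\qquad\partial^2_\theta\kappa=O(1/\kappa).
\]
The matrix
\[
Z(\kappa)=\frac1{\sqrt2}\begin{pmatrix}1&-1\\1&1\end{pmatrix}\diag\bigl(\tan^{-1/2}\tfrac\kappa2,\ \tan^{1/2}\tfrac\kappa2\bigr)\in\mathrm{SL}(2,\R)
\]
conjugates $\left(\begin{smallmatrix}2\cos\kappa&-1\\1&0\end{smallmatrix}\right)$ to the rotation by $\kappa$. Put $\kappa_k=\kappa(kt)$, use the frame $Z(\kappa_k)$ at the $k$-th step, and identify $\R^2$ with $\C$. Then \eqref{e:scalar} becomes
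\[
\zeta_{k+1}=e^{i\kappa_k}\zeta_k+\mu_ke^{-i\kappa_k}\bar\zeta_k+O(t^2\kappa_k^{-2})|\zeta_k|,\qquad\mu_k=\frac12\log\frac{\tan(\kappa_{k+1}/2)}{\tan(\kappa_k/2)} .
\]
Here $\mu_k=O(t/\kappa_k)$ and $\mu_{k+1}-\mu_k=O(t^2/\kappa_k^2)$.

Substitute $\zeta_k=\eta_k+\beta_k\bar\eta_k$ with $\beta_k=\mu_k/(1-e^{2i\kappa_k})$. We have $\beta_k=O(t/\kappa_k^2)=O(L^{-2})$ and $\beta_{k+1}-\beta_k=O(t^2/\kappa_k^3)$, and therefore
\[
\eta_{k+1}=e^{i\kappa_k}\eta_k+O(t^2\kappa_k^{-3})|\eta_k| .
\]
Since $\sum t^2\kappa_k^{-3}=O(L^{-2})$, the product over each component of $\mathcal O_t$ is the rotation by $\sum\kappa_k$, up to an error $O(L^{-2})$.

\emph{Step 3: the inner region.} Put $\theta=\theta_*+r\sqrt t$ with $|r|\le L$. In the variables $(y_k,(y_k-y_{k-1})/\sqrt t)$, the recurrence \eqref{e:scalar} is an Euler scheme with step $\sqrt t$ for
\begin{equation}\label{e:weber}
y''+f(r)y=0,\qquad f(r)=\Omega^2r^2-g(\theta_*,x),\qquad\Omega=2\pi q\lambda^{q/2}.
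\end{equation}
At $r=\pm L$, the coordinates in the frame $Z(\kappa)$ are asymptotic to $t^{1/4}(f^{1/4}y,-f^{-1/4}y')$. So as $t\to0$, the inner product converges, uniformly in $x$, to the transfer matrix $M_L(x)\in\mathrm{SL}(2,\R)$ of \eqref{e:weber} from $-L$ to $L$ in the coordinates $(f^{1/4}y,-f^{-1/4}y')$.

Equation \eqref{e:weber} is solved by the Weber functions $W(a,\pm\sqrt{2\Omega}\,r)$, where $a=g(\theta_*,x)/2\Omega$. By \cite[\S12.14]{DLMF}, as $X\to+\infty$,
\[
W(a,X)=\sqrt{2\varkappa/X}\,(\cos\phi+o(1)),\qquad W(a,-X)=\sqrt{2/(\varkappa X)}\,(\sin\phi+o(1)),
\]
with the corresponding asymptotics for the derivatives. Here $\phi=\frac14X^2-a\log X+\mathrm{const}$ and $\varkappa=\sqrt{1+e^{2\pi a}}-e^{\pi a}\in(0,1)$. At either end, the two solutions therefore give asymptotically orthogonal vectors, and their lengths are exchanged between the two ends. So the singular values of $M_L(0)$ tend to $\varkappa^{\pm1}$ as $L\to\infty$, with $\varkappa$ taken at $x=0$. Set $a_*=\frac12(\varkappa+\varkappa^{-1})>1$.

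\emph{Step 4: the trace.} At $(E,t)=(E_*,0)$ we have $T_{q_0}(1/q)A(1/q)=A(0)T_{q_0}(1/q)$, because $1/q+q_0p/q=p_0$ is an integer. Written in our frames, the factor $T_{q_0}(jt)$ thus converges to a matrix of determinant one that commutes with the rotation by $\arccos(\tau_0(0)/2)\in(0,\pi)$. This limit is a rotation.

If $M\in\mathrm{SL}(2,\R)$ has singular values $\sigma^{\pm1}$, the trace of its product with the rotation by $\Phi$ is $(\sigma+\sigma^{-1})\cos(\Phi+\mathrm{const})$. Choose $L$ large, and then $x_0$ so small that $M_L(x)$ is close to $M_L(0)$ for $|x|\le2x_0$. For such $x$ and large $j$, Steps 2 and 3 give
\[
\Bigl|\Delta_j(E)-2a_*\cos\Bigl(\sum_{kt\in\mathcal O_t,\ k<j}\kappa_k+\mathrm{const}\Bigr)\Bigr|<\eps/2 ,
\]
with a constant independent of $j$ and $x$.

\emph{Step 5: the phase.} Let $I(E,t)=\int_{\mathcal O_t}\kappa\,d\theta$. By the midpoint rule,
\[
\sum\kappa_k=t^{-1}I(E,t)+\mathrm{const}+o(1).
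\]
Indeed, the interior error is $O(t\log\frac1t)$, the corrections at the two inner endpoints are $O(L\sqrt t)$, and those at $0$ and $1/q$ converge. Define $\Phi_j(x)=t^{-1}I(E_*+xt,t)+\phi_0$, where $\phi_0$ is the sum of the two constants. This gives the first inequality, and
\[
-\Phi_j'(x)=\int_{\mathcal O_t}\frac{\partial_E\tau}{2\sin\kappa}\,d\theta\asymp\log\frac1t .
\]

Now replace $j$ by $j+1$, keeping $E$ fixed. Then $t$ is replaced by $t'$, where $1/t'=1/t+q$. Since $t-t'=O(t^2)$ and $\partial_t\kappa=O(1/\kappa)$, we have $I(E,t')-I(E,t)=O(t^2\log\frac1t)$. Hence
\[
\frac{I(E,t')}{t'}-\frac{I(E,t)}t\longrightarrow\bar\kappa:=q\int_0^{1/q}\arccos\frac{\tau_0(\theta)}2\,d\theta\in(0,\pi).
\]
This gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
The set $\{\Phi:a_*|\cos\Phi|\le1\}$ is a proper arc of $\R/\pi\Z$, and it differs from its translate by $\bar\kappa$. So there are an interval $\Gamma$ and $\eps>0$ such that for $\Phi\in\Gamma$,
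\[
2a_*|\cos\Phi|<2-2\eps,\qquad2a_*|\cos(\Phi+\bar\kappa)|>2+\eps .
\]
Apply Proposition~\ref{p:wkb} with this $\eps$. Since $|\Phi_j'|\asymp\log j$, for large $j$ the set of $x\in[-x_0,x_0]$ with $\Phi_j(x)\in\Gamma+\pi\Z$ has measure at least $c>0$.

For the corresponding energies, $|\Delta_j(E)|<2-\eps$ and $|\Delta_{j+1}(E)|>2$. By \eqref{e:S}, the first inequality gives $E\in\Si_{\alpha_j,\lambda}$ once $4\lambda^{q_j}<\eps$. The second gives $E\notin\Si_{\alpha_{j+1},\lambda}$. Therefore
\[
|\Si_{\alpha_j,\lambda}\setminus\Si_{\alpha_{j+1},\lambda}|\ge c/q_j\ge c\,|\alpha_j-\alpha_{j+1}|^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:generic}]
The first statement follows from the density of the rationals. For the second, let $\mathcal U_k$ be the set of $\alpha$ for which some $\alpha'$ satisfies $0<|\alpha-\alpha'|<1/k$ and
\[
|\Si_{\alpha,\lambda}\sd\Si_{\alpha',\lambda}|>|\alpha-\alpha'|^{1/2+1/k}.
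\]
This set is open by Theorem~\ref{t:holder} and dense by Theorem~\ref{t:sharp}. On $\bigcap_k\mathcal U_k$ the lower limit is at most $\frac12$, and Theorem~\ref{t:holder} shows that it is at least $\frac12$.
\end{proof}

\section{Concluding remarks}

\subsection{The critical coupling}

Our constant in Theorem~\ref{t:holder} grows as $\lambda\to1$, because the dual Green's functions decay more and more slowly. On the other hand, the sets themselves shrink to measure zero. We have not been able to decide the following.

\begin{question}
Does Theorem~\ref{t:holder} hold for $K=[0,1]$?
\end{question}

\subsection{Pointwise exponents and other potentials}

The pointwise H\"older exponent is at least $1$ at rational and at Diophantine frequencies, and equals $\frac12$ at generic ones. Proposition~\ref{p:tail} relies on the four traces formula, and hence on the cosine potential.

\begin{question}
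How does the pointwise exponent depend on $\lambda$ and on the exponential rate of rational approximation of $\alpha$? Is the intersection spectrum $\frac12$-H\"older for every analytic potential?
\end{question}

\end{document}
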